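\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title[A short proof of concentration of mass]
{A short proof of concentration of mass for aggregation--diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{aggregation--diffusion equation; small diffusivity; concentration of mass; truncated moment}
\subjclass[2020]{35Q92; 35K55; 35B36; 35B45}

\begin{document}

\begin{abstract}
We study the equation $u_t-\varepsilon\Delta u=\nabla\cdot(u\nabla K\ast u)$ in $\R^d$, where $K$ is comparable to $|x|^k$ near the origin and $0<k<2$. Karch, Krawczyk and Lanar proved that radial solutions with localized data place a fixed amount of mass, on average over a fixed time interval, in a ball with radius of order $\varepsilon^{1/k}$. We prove their theorem by testing the equation with one weight which is quadratic on that ball. The argument is the same in all dimensions and needs no $L^p$ or Sobolev estimates of solutions.
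\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aggregation-diffusion models}
The equation
\begin{equation}\label{eq:intro}
u_t-\varepsilon\Delta u=\nabla\cdot(u\nabla K\ast u),\qquad x\in\R^d,\ t>0,
\end{equation}
governs the density of particles which diffuse and attract each other through a potential $K$. For the Newtonian potential it is the Keller--Segel model of chemotaxis, whose solutions may blow up when $d\ge2$. Here the potential is milder: it is comparable to $|x|^k$ near the origin, with $0<k<2$. Such an attraction can still cause blowup in finite time when $\varepsilon=0$, see \cite{BCL09,BKL09}, but any positive diffusion prevents it, cf.\ \cite{KS11}. One may ask what remains of the blowup when $\varepsilon$ is small.

\subsection{Earlier results on concentration}
Biler, Boritchev, Karch and Lauren\c{c}ot \cite{BBKL21} answered this question for $k=1$, and Karch, Krawczyk and Lanar \cite{KKL26} for all $k\in(0,2)$. If the initial datum is radial and sufficiently localized, then
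\begin{equation}\label{eq:intro-conc}
\int_0^T\int_{|x|<(\nu\varepsilon)^{1/k}}u_\varepsilon(t,x)\dd x\dd t\ge C>0
\end{equation}
for all small $\varepsilon$, where $T$, $\nu$ and $C$ do not depend on $\varepsilon$.

Both proofs follow the evolution of a truncated moment of order $2-k$. Its weight is singular at the origin, and the moment inequality shows that the diffusion term is large. To convert this information into \eqref{eq:intro-conc}, one needs upper bounds for $\|u_\varepsilon\|_p$ with the exact power of $\varepsilon$. For $d=1$ and $k\ge1$ a separate argument is used, based on similar bounds for $\partial_xu_\varepsilon$. The proof in \cite{KKL26} also requires a detailed study of the symmetrized kernel in the drift term.

\subsection{Concentration of mass in this work}
We replace the weight $|x|^{2-k}$ by a quadratic function on the ball of radius $\delta=(\nu\varepsilon)^{1/k}$. The diffusion term is then at most $d/\nu$ times the total mass. The drift still decreases the moment at a definite rate, unless most of the mass already lies in that ball. Since the moment is nonnegative, \eqref{eq:intro-conc} follows at once.

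The drift term also becomes easier to handle. We bound its kernel away from zero only for pairs of points with $|y|\le|x|$ and $x\cdot y\le0$, where all the relevant terms have the same sign. By symmetry, such pairs carry at least a quarter of the product measure.

\subsection{Related work on moment methods}
Several ingredients are borrowed. The truncated moment and the form of the differential inequality come from \cite{BBKL21}; for truncated moments in blowup proofs, see also \cite{BCKZ17}. From \cite{KKL26} we take the exponent $2-k$, the reflection $y\mapsto-y$, and the observation that passing to the variables $x\pm y$ exchanges the cases $k<1$ and $k>1$. Powers of $|x|$ smoothed at the origin are familiar test functions for Keller--Segel models, see \cite{BK10,FJ17}. Our contribution is to smooth the weight at the scale $\varepsilon^{1/k}$, so that the concentration can be read off from the drift term, and to shorten the estimates of that term. No result of these papers is used in the proof.

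\section{Main results}

Let $d\ge1$, $k\in(0,2)$ and $\varepsilon>0$. We consider the problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t-\varepsilon\Delta u=\nabla\cdot(u\nabla K\ast u),& x\in\R^d,\ t>0,\\
u(0,x)=u_0(x),& x\in\R^d,
\end{cases}
\end{equation}
with $0\le u_0\in L^1(\R^d)\cap L^\infty(\R^d)$. The hypotheses on the kernel are exactly those of \cite{KKL26}. All the constants in them are positive.

\begin{assu}\label{ass:upper}
We have $|\nabla K(x)|\le K_1|x|^{k-1}$ for $x\ne0$. If $k>1$, then also
\[
|\nabla K(x)|\le K_2\quad\text{for } |x|\ge1,
\qquad
|\Delta K(x)|\le K_3|x|^{k-2}\quad\text{for } x\ne0.
\]
\end{assu}

\begin{assu}\label{ass:lower}
We have $K(x)=h(|x|^k)$, where $h\in C^2(0,\infty)$ and $h'\ge c_1$ on $(0,r_0]$. If $k>1$, then also $|h''|\le c_2$ on $(0,r_0]$.
\end{assu}

\begin{rem}\label{rem:phi}
Localization of the data is measured in \cite{KKL26} by a cut-off function $\varphi\in C^2([0,\infty))$. It is nondecreasing and concave, with $\varphi(s)=s$ for $s\le(1/2)^{2-k}$ and $\varphi(s)=1$ for $s\ge(3/2)^{2-k}$. Since $(1/2)^{2-k}>1/4$, we have $\varphi(s)\ge\min\{s,1/4\}$, and therefore
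\begin{equation}\label{eq:phi}
\min\{s,1\}\le4\varphi(s)\qquad\text{for all } s\ge0.
\end{equation}
This is the only property of $\varphi$ that we need.
\end{rem}

The following statement is \cite[Theorem~2.5]{KKL26}. The notion of solution is recalled in Section~\ref{sec:sol}.

\begin{thm}[Concentration of mass]\label{thm:main}
Suppose that Assumptions~\ref{ass:upper} and~\ref{ass:lower} hold, and let $M>0$. There are numbers $\mu\in(0,1)$ and $T,\nu,C,\varepsilon^*>0$, depending only on $d$, $K$ and $M$, with the following property. If $u_0\in L^1(\R^d)\cap L^\infty(\R^d)$ is nonnegative and radial, has mass $M$, and satisfies
\begin{equation}\label{eq:data}
\int_{\R^d}\varphi(|x|^{2-k})u_0(x)\dd x<\mu M,
\end{equation}
then the corresponding radial solutions $u_\varepsilon$ of problem \eqref{eq:main} satisfy
\begin{equation}\label{eq:conc}
\int_0^T\int_{B_{(\nu\varepsilon)^{1/k}}}u_\varepsilon(t,x)\dd x\dd t\ge C
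\qquad\text{for all }\varepsilon\in(0,\varepsilon^*).
\end{equation}
\end{thm}

The lower bounds for Lebesgue norms in \cite[Corollary~2.6]{KKL26} follow.

\begin{cor}\label{cor:Lp}
In the setting of Theorem~\ref{thm:main}, for each $p\in[1,\infty]$ there is $C_p>0$ such that
\[
\int_0^T\|u_\varepsilon(t)\|_{L^p(B_{(\nu\varepsilon)^{1/k}})}\dd t
\ge C_p\,\varepsilon^{-\frac dk\left(1-\frac1p\right)}
\qquad\text{for all }\varepsilon\in(0,\varepsilon^*).
\]
\end{cor}

\begin{rem}
The proof gives a little more. Radial symmetry can be replaced by evenness, $u_\varepsilon(t,-x)=u_\varepsilon(t,x)$. Moreover, for any $\theta\in(0,1)$ one can have $C=(1-\theta)MT$, with $\mu$, $\nu$ and $\varepsilon^*$ depending on $\theta$. Thus, for well localized data, the ball holds almost all of the mass on average.
\end{rem}

\subsection*{Notation}
The open ball with center $0$ and radius $\rho$ is $B_\rho$, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. Integrals with no domain indicated are taken over the whole space.

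\section{Solutions and their weak formulation}\label{sec:sol}

By a solution of \eqref{eq:main} we mean a nonnegative function $u$ which belongs to $C([0,\infty),L^p(\R^d))$ for all $p\in[1,\infty)$, has $u(0)=u_0$, and satisfies the equation in the sense of distributions. This includes the solutions considered in \cite{KKL26}.

By Assumption~\ref{ass:upper}, we have $\nabla K\in L^q+L^\infty$ for some $q\in(d,\infty)$. Hence $|\nabla K|\ast u(t)$ is bounded, and $u\nabla K\ast u\in C([0,\infty),L^1)$. It follows that
\begin{equation}\label{eq:weak}
\ddt\int wu\dd x=\varepsilon\int u\Delta w\dd x-\int u\,\nabla w\cdot(\nabla K\ast u)\dd x
\end{equation}
for every $w\in W^{2,\infty}(\R^d)$. Indeed, cut-off and mollification give $w_n\in C_c^\infty(\R^d)$ such that $w_n$, $\nabla w_n$, $\Delta w_n$ converge boundedly almost everywhere to $w$, $\nabla w$, $\Delta w$, and one passes to the limit in the time-integrated identity. The choice $w=1$ shows that $\int u(t,x)\dd x=M$ for all $t\ge0$.

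\begin{rem}
Our proof applies to any given solution, so it does not depend on how solutions are constructed. In \cite{KKL26}, global existence is deduced from the sharp $L^p$-bounds, but they can be avoided there as well, in the spirit of \cite{KS11}. For the standard nonnegative local mild solution and $p\ge q/(q-1)$, Duhamel's formula and the inequalities of H\"older and Young give
\[
\|u(t)\|_p\le\|u_0\|_p+C(\varepsilon,d,K)M\int_0^t\Big((t-s)^{-\frac12}+(t-s)^{-\frac12-\frac d{2q}}\Big)\|u(s)\|_p\dd s .
\]
This inequality is linear in $\|u\|_p$, and its kernel is integrable because $q>d$. Thus blowup cannot occur.
\end{rem}

\section{Concentration lemma}\label{sec:conc}

For $\delta\in(0,1]$, we define the weight
\begin{equation}\label{eq:w}
w(x)=\int_0^{|x|}f(s)\dd s,
\qquad\text{where}\quad
f(s)=\min\{\delta^{-k}s,\ s^{1-k},\ s^{-2}\}.
\end{equation}
The three expressions give the value of $f$ on $(0,\delta]$, $[\delta,1]$ and $[1,\infty)$, respectively. In particular, for $s\ne\delta,1$,
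\begin{equation}\label{eq:f}
-\frac{2f(s)}s\le f'(s)\le\frac{f(s)}s\le\delta^{-k}.
\end{equation}
Integrating $f(s)\le\min\{s^{1-k},s^{-2}\}$, we get
\begin{equation}\label{eq:w-upper}
0\le w(x)\le\frac3{2-k}\min\{|x|^{2-k},1\}.
\end{equation}
Since $f$ is bounded and continuous, \eqref{eq:f} and \eqref{eq:w-upper} show that $w\in W^{2,\infty}(\R^d)$ and
\begin{equation}\label{eq:w-lap}
\Delta w=f'(|x|)+(d-1)\frac{f(|x|)}{|x|}\le d\,\delta^{-k}.
\end{equation}
Finally, if $\delta\le r\le1$, then $f(s)\ge r^{-k}s$ on $(0,r]$, so that
\begin{equation}\label{eq:w-lower}
w(x)\ge\tfrac12r^{2-k}\qquad\text{for } |x|\ge r.
\end{equation}

Testing the equation with $w$ gives the following bound for the mass outside $B_\delta$.

\begin{lem}[Concentration lemma]\label{lem:conc}
Under Assumptions~\ref{ass:upper} and~\ref{ass:lower}, there are numbers $r\in(0,1]$, $\omega>0$ and $\Lambda>1$, depending only on $d$ and $K$, with the following property. Let $u$ be an even solution of \eqref{eq:main} with $\varepsilon>0$ and mass $M>0$, and put $T=1/(\omega M)$. Then, for all $\delta\in(0,r]$,
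\begin{equation}\label{eq:outside}
\frac1T\int_0^T\int_{|x|\ge\delta}u(t,x)\dd x\dd t
\le\Lambda\left(\int\min\{|x|^{2-k},1\}\,u_0(x)\dd x+\frac\varepsilon{\delta^k}\right).
\end{equation}
\end{lem}

\begin{proof}
Write
\[
I(t)=\int w(x)u(t,x)\dd x,\qquad m_\rho(t)=\int_{B_\rho}u(t,x)\dd x,
\]
and let $\sigma$ be the measure $u(t,x)u(t,y)\dd x\dd y$. By \eqref{eq:weak} and \eqref{eq:w-lap},
\begin{equation}\label{eq:moment}
I'\le d\,\varepsilon\delta^{-k}M-J,
\qquad\text{where}\quad
J=\iint\nabla w(x)\cdot\nabla K(x-y)\dd\sigma .
\end{equation}
The last integral converges absolutely, because $|\nabla K|\ast u(t)$ is bounded.

The measure $\sigma$ is invariant under the exchange of $x$ and $y$, and under the reflection $y\mapsto-y$. The field $\nabla K$ is odd. Using the exchange if $k\le1$ and the reflection if $k>1$, we find that $2J=\iint Q\dd\sigma$, where
\begin{equation}\label{eq:Q}
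Q(x,y)=
\begin{cases}
\big(\nabla w(x)-\nabla w(y)\big)\cdot\nabla K(x-y)&\text{if } k\le1,\\[2pt]
\big(\nabla K(y+x)-\nabla K(y-x)\big)\cdot\nabla w(x)&\text{if } k>1.
\end{cases}
\end{equation}
Lemma~\ref{lem:Q} below provides $r\in(0,1]$ and $\gamma_1,\gamma_2>0$, independent of $\delta\in(0,r]$, such that almost everywhere
\begin{equation}\label{eq:Q-bounds}
|Q|\le\gamma_2\ \text{ on }\R^d\times\R^d,\qquad
Q\ge0\ \text{ on } B_r\times B_r,\qquad
Q\ge\gamma_1\ \text{ on } G,
\end{equation}
where
\begin{equation}\label{eq:G}
G=\big\{(x,y):\ \delta\le|x|<r,\ \ |y|\le|x|,\ \ x\cdot y\le0\big\}\subset B_r\times B_r.
\end{equation}

Any point of $(B_r\times B_r)\setminus(B_\delta\times B_\delta)$ can be moved into $G$ by applying, if necessary, first the exchange and then the reflection. Hence $4\sigma(G)\ge m_r^2-m_\delta^2$, and \eqref{eq:Q-bounds} gives
\begin{align*}
2J&\ge\frac{\gamma_1}4\big(m_r^2-m_\delta^2\big)-\gamma_2\big(M^2-m_r^2\big)\\
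&=\frac{\gamma_1}4\big(M^2-m_\delta^2\big)-\Big(\frac{\gamma_1}4+\gamma_2\Big)\big(M^2-m_r^2\big).
\end{align*}
Here $M^2-m_\delta^2\ge M(M-m_\delta)$, while \eqref{eq:w-lower} yields
\[
M^2-m_r^2\le2M(M-m_r)\le4r^{k-2}MI.
\]
Thus, with $\omega=2r^{k-2}(\gamma_1/4+\gamma_2)$, inequality \eqref{eq:moment} becomes
\[
I'-\omega MI+\frac{\gamma_1}8M(M-m_\delta)\le d\,\varepsilon\delta^{-k}M.
\]
Multiply by $e^{-\omega Mt}$, which lies between $1/e$ and $1$ on $[0,T]$, and integrate over this interval. Since $I(T)\ge0$ and $m_\delta\le M$, we obtain
\[
\frac{\gamma_1M}{8e}\int_0^T\big(M-m_\delta(t)\big)\dd t\le I(0)+d\,\varepsilon\delta^{-k}MT.
\]
Dividing by $MT=1/\omega$ and estimating $I(0)$ by \eqref{eq:w-upper}, we arrive at \eqref{eq:outside} with
\[
\Lambda=\frac{8e}{\gamma_1}\Big(\frac{3\omega}{2-k}+d\Big).
\]
This number exceeds $1$, because $\omega\ge\gamma_1/2$.
\end{proof}

\section{Proof of the main results}

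\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta\in(0,1)$, for instance $\theta=1/2$. With the constants of Lemma~\ref{lem:conc}, set
\[
\mu=\frac\theta{8\Lambda},\qquad T=\frac1{\omega M},\qquad
\nu=\frac{2\Lambda}{\theta M},\qquad\varepsilon^*=\frac{r^k}\nu .
\]
For $\varepsilon<\varepsilon^*$, the radius $\delta=(\nu\varepsilon)^{1/k}$ is smaller than $r$. By \eqref{eq:phi} and \eqref{eq:data}, the right-hand side of \eqref{eq:outside} is at most $\Lambda(4\mu M+1/\nu)=\theta M$. Since the total mass is $M$, this is \eqref{eq:conc} with $C=(1-\theta)MT$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
Combine \eqref{eq:conc} with H\"older's inequality $\int_Bu_\varepsilon\dd x\le|B|^{1-1/p}\|u_\varepsilon\|_{L^p(B)}$ on the ball $B=B_{(\nu\varepsilon)^{1/k}}$.
\end{proof}

\appendix

\section{Estimates of the integration kernel}

It remains to prove \eqref{eq:Q-bounds}. Each line of \eqref{eq:Q} contains an increment of a radial vector field, and one elementary lemma covers both.

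\subsection{Radial vector fields}

\begin{lem}\label{lem:field}
Let $a\colon(0,\infty)\to\R$ be continuous and piecewise $C^1$. Put $A(z)=a(|z|)z/|z|$, and let $p,q\in\R^d\setminus\{0\}$.
\begin{enumerate}
\item[(i)] If $|a(s)|\le Ls^\alpha$ and $|a'(s)|\le Ls^{\alpha-1}$ on $(0,\infty)$ for some $\alpha\in[0,1]$, then
\[
|A(p)-A(q)|\le5L|p-q|^\alpha.
\]
\item[(ii)] If $a$ is nonnegative and nondecreasing on $(0,\rho]$, and $|p|,|q|\le\rho$, then
\[
\big(A(p)-A(q)\big)\cdot(p-q)\ge
\begin{cases}
0&\text{always},\\
|p|\,a(|p|)&\text{if } p\cdot q\le0.
\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\ell=|p-q|>0$. If $|p|\le2\ell$, then $|q|\le3\ell$ and $|A(p)|+|A(q)|\le5L\ell^\alpha$. Otherwise, the segment from $p$ to $q$ lies outside $B_\ell$. The matrix $DA(z)$ is symmetric, and each of its eigenvalues is $a'(|z|)$ or $a(|z|)/|z|$. Its norm on the segment is therefore at most $L\ell^{\alpha-1}$, which gives $|A(p)-A(q)|\le L\ell^\alpha$.

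(ii) With $s=|p|$, $t=|q|$ and $p\cdot q=\tau st$, the scalar product equals
\[
s\,a(s)+t\,a(t)-\tau\big(t\,a(s)+s\,a(t)\big).
\]
This is nonincreasing in $\tau\in[-1,1]$. Its value is $(a(s)-a(t))(s-t)\ge0$ at $\tau=1$, and it is at least $s\,a(s)$ at $\tau=0$.
\end{proof}

\subsection{The symmetrized kernel}

\begin{lem}\label{lem:Q}
Under Assumptions~\ref{ass:upper} and~\ref{ass:lower}, there are $r\in(0,1]$ and $\gamma_1,\gamma_2>0$, depending only on $d$ and $K$, such that the function $Q$ in \eqref{eq:Q} satisfies \eqref{eq:Q-bounds} for every $\delta\in(0,r]$.
\end{lem}

\begin{proof}
We discard the null set where $x=0$, $y=0$ or $x=\pm y$. We have
\[
\nabla w(z)=f(|z|)\frac z{|z|},\qquad
\nabla K(z)=g(|z|)\frac z{|z|},\quad\text{where } g(s)=ks^{k-1}h'(s^k).
\]
Put $\lambda=kc_1$. Choose $r\in(0,1]$ such that $(2r)^k\le r_0$ and, if $k>1$, also $kc_2(2r)^k\le(k-1)c_1$. Then
\begin{equation}\label{eq:g}
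|g(s)|\le K_1s^{k-1}\ \text{ for } s>0,
\qquad
g(s)\ge\lambda s^{k-1}\ \text{ for } 0<s\le2r.
\end{equation}
For $(x,y)\in G$, the definitions \eqref{eq:w} and \eqref{eq:G} give
\begin{equation}\label{eq:onG}
f(|x|)=|x|^{1-k},\qquad |x|\le|x-y|\le2|x|.
\end{equation}

\emph{The case $k\le1$.}
We apply Lemma~\ref{lem:field} to $A=\nabla w$. Since $0\le f(s)\le s^{1-k}$, and $|f'(s)|\le2s^{-k}$ by \eqref{eq:f}, part (i) gives $|\nabla w(x)-\nabla w(y)|\le10|x-y|^{1-k}$. Hence $|Q|\le10K_1$ by \eqref{eq:g}. Next, $f$ is nondecreasing on $(0,1]$, and
\[
Q(x,y)=\frac{g(|x-y|)}{|x-y|}\,\big(\nabla w(x)-\nabla w(y)\big)\cdot(x-y).
\]
By part (ii) and \eqref{eq:g}, this is nonnegative on $B_r\times B_r$. On $G$ we have $x\cdot y\le0$, so part (ii), \eqref{eq:g} and \eqref{eq:onG} give
\[
Q(x,y)\ge\lambda|x-y|^{k-2}|x|^{2-k}\ge\lambda/4.
\]

\emph{The case $k>1$.}
Now we apply Lemma~\ref{lem:field} to $A=\nabla K$, with $p=y-x$ and $q=y+x$. The identity $\Delta K=g'+(d-1)g/s$, where $s=|z|$, shows that $|g(s)|\le Ls^{k-1}$ and $|g'(s)|\le Ls^{k-2}$ with $L=dK_1+K_3$. By part (i),
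\[
|Q(x,y)|\le5L|2x|^{k-1}|x|^{1-k}\le10L.
\]
Next, $g$ is nondecreasing on $(0,2r]$, because there, by the choice of $r$,
\[
g'(s)=ks^{k-2}\big((k-1)h'(s^k)+ks^kh''(s^k)\big)\ge0.
\]
Since $p-q=-2x$, we have
\[
Q(x,y)=\frac{f(|x|)}{2|x|}\,\big(\nabla K(p)-\nabla K(q)\big)\cdot(p-q).
\]
By part (ii) with $\rho=2r$, this is nonnegative on $B_r\times B_r$. On $G$ we have $p\cdot q=|y|^2-|x|^2\le0$, so part (ii), \eqref{eq:g} and \eqref{eq:onG} give
\[
Q(x,y)\ge\tfrac12|x|^{-k}\,\lambda|x-y|^k\ge\lambda/2.
\]

Thus \eqref{eq:Q-bounds} holds with $\gamma_1=\lambda/4$, and with $\gamma_2=10K_1$ or $\gamma_2=10L$, respectively.
\end{proof}

\end{document}
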